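# Exact finite-size scaling of the Rosenzweig-Porter model for the three Wigner-Dyson symmetry classes

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Rosenzweig-Porter model has an ergodic, a fractal and a localized phase. Numerical fits of two Kullback-Leibler (KL) divergences of its eigenvectors suggest that both transitions are superuniversal, with the same critical points and exponents in the three Wigner-Dyson classes. We prove the scaling laws assumed in these fits, which gives $\gamma_E=1$, $\gamma_A=2$ and $\nu_E=\nu_A=1$ exactly. The corrections decay as a power of the matrix dimension, so there is no logarithmic irrelevant variable. At the ergodic transition we obtain the scaling function explicitly and find that it is superuniversal up to known shifts. At the Anderson transition we construct the scaling function and expand it at weak and strong coupling. It is independent of the law of the diagonal disorder, but no rescaling makes it the same for two symmetry classes. The main tool is an entropy bound for rotations of neighboring eigenvectors, valid for any unperturbed matrix.

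## I. Introduction

The Rosenzweig-Porter model [1] describes the passage from Poisson to Wigner-Dyson (WD) statistics. We write it as
$$H=D+\sigma W. \tag{1}$$
The entries of the $N\times N$ diagonal matrix $D$ are independent with density $\rho$. The self-adjoint matrix $W$ is real, complex or quaternion for $\beta=1,2,4$, with density proportional to $\exp(-\beta\,\mathrm{Tr}\,W^2/4)$. Its off-diagonal entries are thus standard Gaussians $\xi$, with $\beta$ real components and $\mathbb E|\xi|^2=1$. Kramers doublets are counted once, also in traces.

Up to an overall factor, the generalized Rosenzweig-Porter (gRP) model of Refs. [2,3] is (1) with standard Gaussian $\rho$ and $\sigma^2=(\beta/2)/(N^\gamma-1)$. Its two natural couplings are
$$t=N\sigma^2\simeq\tfrac\beta2N^{1-\gamma},\qquad g=N\sigma\simeq\sqrt{\tfrac\beta2}\,N^{1-\gamma/2}. \tag{2}$$

Kravtsov et al. [2] identified an ergodic transition at $\gamma=1$ and an Anderson transition at $\gamma=2$. In between, the eigenvectors have a Lorentzian envelope with Porter-Thomas fluctuations [4]. Von Soosten and Warzel [5] and Benigni [6] proved results confirming this picture. Recently, Cipolloni, Erdős and Henheik [7] obtained local laws for arbitrary $D$. Fyodorov, Shcherbina and Shcherbina [8] determined the participation sums and extreme components for $\beta=2$ and $1<\gamma<2$.

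The critical behavior has been studied through KL divergences. Pino, Tabanera and Serna [9] found a data collapse in the variable $(\gamma-\gamma_c)(\ln N)^{1/\nu}$ with $\nu\approx1$. Khaymovich et al. [10] gave heuristic arguments for the crossing points and for the leading growth in $\ln N$. Čadež, Nandy, Rosa, Andreanov and Dietz [3] fitted this scaling form for all three WD classes and inferred that both transitions are superuniversal. To our knowledge the scaling form has not been proved, nor the scaling functions determined, for any class.

We do so in this work. The scaling laws are stated in Sec. II and compared with the fits of Ref. [3]. Section III presents the property of the eigenvectors on which they rest. The proofs are given in the appendices.

## II. Analysis of the Kullback-Leibler divergences and comparison with available numerical results

Let $\lambda_1<\dots<\lambda_N$ be the eigenvalues of $H$, with eigenvectors $\psi_\alpha$ and occupations $p_\alpha(i)=|\psi_\alpha(i)|^2$. We use the averaging procedures of Ref. [3]. Let $p$ and $\tilde p$ be the occupations of the states closest to energy zero in two independent realizations. Then
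$$\mathcal K_E=\mathbb E\sum_ip(i)\ln\frac{p(i)}{\tilde p(i)}. \tag{3}$$
For fixed $0<q_1<q_2<1$, equal to $0.4$ and $0.6$ in Ref. [3],
$$\mathcal K_A=\frac1{(q_2-q_1)N}\sum_{q_1N<\alpha\le q_2N}\mathbb E K_\alpha,\qquad K_\alpha=\sum_ip_\alpha(i)\ln\frac{p_\alpha(i)}{p_{\alpha+1}(i)}. \tag{4}$$

For $\beta=4$ we use the quaternion modulus, which requires no choice within a doublet. One may instead take the $2N$ complex components of a vector drawn uniformly and independently from each doublet. Each occupation then splits into fractions $U$ and $1-U$, with $U$ uniform on $[0,1]$. This adds exactly $2\mathbb E[U\ln U]-\mathbb E\ln U=1/2$ to both divergences. Choices that depend on a diagonalization routine are not covered here.

Below, $c$ and $C$ denote positive constants independent of $N$, and $\gamma_{EM}$ is the Euler-Mascheroni constant.

### A. Ergodic transition

For standard Gaussian $\rho$, define $\Gamma=\Gamma(t)>0$ and $\Phi(t)$ by
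$$f(x)=\frac t{x^2+\Gamma^2},\qquad\int\rho f\,dx=1,\qquad\Phi(t)=\int\rho\,(f-1)\ln f\,dx. \tag{5}$$
None of these quantities depends on $\beta$.

**Theorem 1.** *Let $\rho$ be standard Gaussian and $\epsilon>0$. For $\beta=1,2,4$, uniformly in $N^{-1+\epsilon}\le\sigma\le1$,*
$$\mathcal K_E=\frac2\beta+\Phi(t)+O(N^{-c}). \tag{6}$$

This covers every compact range of $\gamma$ in $(0,2)$. The profile $f$ is the Lorentzian of Refs. [4,6].

The slope of $\Phi$ is strictly negative. Indeed $d\Gamma^2/dt>0$, and with $u=1/(x^2+\Gamma^2)$,
$$\frac{d\Phi}{d\Gamma^2}=-\mathrm{Cov}_\rho(f,u)-\mathrm{Cov}_{\rho f}(u,\ln u)<0.$$
For $t\to\infty$ we have $f\to1$ and $\Phi\to0$. For $t\to0$ we have $\Gamma\sim\sqrt{\pi/2}\,t$, and the law of $x/\Gamma$ under $\rho f$ tends to the Cauchy law. Dominated convergence gives $\Phi=-2\ln t-\ln4\pi-\gamma_{EM}+o(1)$. Hence in the fractal phase
$$\mathcal K_E=2(\gamma-1)\ln N+\frac2\beta-\ln(\pi\beta^2)-\gamma_{EM}+o(1). \tag{7}$$
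The leading term was predicted in Ref. [10].

### B. Anderson transition

Let $J$ be the interval between the quantiles $q_1$ and $q_2$ of $\rho$. We now allow any bounded density with sub-Gaussian tails that is positive and Lipschitz in a neighborhood of $J$.

**Theorem 2.** *For each $\beta=1,2,4$ there is a locally Hölder continuous function $F_\beta$ on $(0,\infty)$, independent of $\rho$ and $J$, with the following properties. For any fixed $C_0$, uniformly in $N^{-C_0}\le\sigma\le1$,*
$$\mathcal K_A=\bar F_\beta(g)+O(N^{-c}),\qquad\bar F_\beta(g)=\frac1{q_2-q_1}\int_J\rho(E)\,F_\beta\big(\rho(E)g\big)\,dE. \tag{8}$$
*Moreover,*
$$F_\beta(g)=2/\beta+O(1/g),\qquad g\to\infty, \tag{9}$$
$$F_\beta(g)=F^0_\beta(g)+O\big(g^2|\ln g|^C\big),\qquad g\to0, \tag{10}$$
*where*
$$F_\beta^0(g)=-2\ln g-2\gamma_{EM}-\mathbb E\ln|\xi|^2-\pi\,\mathbb E|\xi|\,g. \tag{11}$$

Thus one function of one variable describes $\mathcal K_A$ in all three phases. The constants are listed in Table I.

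| class | $\mathbb E\ln\lvert\xi\rvert^2$ | $\mathbb E\lvert\xi\rvert$ | $A_\beta$ |
|---|---|---|---|
| GOE | $-\gamma_{EM}-\ln2$ | $\sqrt{2/\pi}$ | $0.554$ |
| GUE | $-\gamma_{EM}$ | $\sqrt\pi/2$ | $0.717$ |
| GSE | $1-\gamma_{EM}-\ln2$ | $3\sqrt{2\pi}/8$ | $0.838$ |

*Table I. The constants in (11) and the rounded amplitude ratio (13).*

### C. Critical exponents and the extent of superuniversality

For the gRP model and bounded $x$, Theorems 1 and 2 give
$$\begin{aligned}\mathcal K_E&=2/\beta+\Phi\big(\tfrac\beta2e^{-x}\big)+O(N^{-c}),&x&=(\gamma-1)\ln N,\\ \mathcal K_A&=\bar F_\beta\big(\sqrt{\beta/2}\,e^{-x/2}\big)+O(N^{-c}),&x&=(\gamma-2)\ln N.\end{aligned} \tag{12}$$
Both scaling functions are continuous, tend to $2/\beta$ as $x\to-\infty$, and diverge as $x\to+\infty$. In the variable $(\gamma-\gamma_c)(\ln N)^{1/\nu}$, the limit would be constant for $\nu<1$ and infinite on one side for $\nu>1$. Therefore
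$$\gamma_E=1,\qquad\gamma_A=2,\qquad\nu_E=\nu_A=1\qquad(\beta=1,2,4).$$
This proves the superuniversality proposed in Ref. [3]. Three further consequences go beyond it.

First, (12) excludes corrections proportional to $(\ln N)^y$. Ref. [3] needed such a term at the Anderson transition, with $y=-5.7\pm2.0$ for the GUE and $y=-1.3\pm0.7$ for the GSE, where the fit gave $\gamma_A=1.965\pm0.011$. For the divergences defined above, such values can only be effective parameters for a limited range of sizes.

Second, the whole ergodic scaling function is superuniversal. The three limiting curves coincide when $\mathcal K_E-2/\beta$ is plotted against $(\gamma-1)\ln N-\ln(\beta/2)$. No parameter has to be fitted.

Third, the Anderson scaling function is not superuniversal. Suppose that $F_\beta(g)=a_1F_{\beta'}(a_2g)+a_3$ for all $g$. The logarithm in (11) forces $a_1=1$, the limit (9) fixes $a_3$, and the constant in (11) fixes $a_2$. The linear terms then agree only if
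$$A_\beta=\mathbb E|\xi|\,\exp\big(-\tfrac12\mathbb E\ln|\xi|^2-1/\beta\big) \tag{13}$$
equals $A_{\beta'}$. By Table I this requires $\beta=\beta'$. The same argument applies to $\bar F_\beta$.

## III. Properties of neighboring eigenvectors for an arbitrary unperturbed matrix

In this section $D$ is any deterministic self-adjoint matrix, $w$ is the diameter of its spectrum, and $\sigma>0$ is arbitrary. Write $\Lambda=(\lambda_k)$ and
$$v_k=\mathbb E\big[\langle\psi_k,D\psi_k\rangle\,\big|\,\Lambda\big].$$
Take a block $B=\{\alpha,\dots,\alpha'\}$ of $n$ consecutive indices. Condition on $\Lambda$ and on the eigenvectors outside $B$, which fixes the span of the remaining ones. Let $P_B$ be the conditional law of the frame $(\psi_k)_{k\in B}$, with independent uniform phases. Let $Q_B$ be the uniform law on orthonormal frames of that span, and $\mathcal R_B$ the relative entropy of $P_B$ with respect to $Q_B$.

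**Theorem 3.** *For $\beta=1,2,4$ one has $v_1\le\dots\le v_N$ and*
$$\mathbb E[\mathcal R_B|\Lambda]\le\frac{\beta n}{2\sigma^2}(\lambda_{\alpha'}-\lambda_\alpha)(v_{\alpha'}-v_\alpha). \tag{14}$$
*Furthermore, with an absolute constant $C$,*
$$\frac1N\sum_{\alpha<N}\Big|\mathbb EK_\alpha-\frac2\beta\Big|\le C\Omega,\qquad\Omega=\frac{\sqrt{w(w+\sigma\sqrt N)}}{N\sigma}\le\frac wg+\frac1{\sqrt N}. \tag{15}$$

The increments of $v_k$ are nonnegative and add up to at most $w$, so most of them are small. Consequently, neighboring eigenvectors are typically mixed by an almost uniform rotation once $g\gg w$, with no regularity assumption on $D$.

The mixing of nearby eigenvectors also underlies the eigenvector moment flow [6,11]. Our argument is static, and (15) needs no local law. The overlaps $\langle\psi_k,D\psi_k\rangle$ are familiar from matrix denoising [12].

## Conclusions

We proved one-parameter scaling of the KL divergences at both transitions of the gRP model, for all three WD classes and with power-law errors. The critical points and exponents are superuniversal, as is the ergodic scaling function (5). The Anderson scaling function distinguishes the three classes.

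We have not found a closed form for $F_\beta$ or proved that it is monotone. The exponents $c$ in our error bounds are small and not optimized, so they give no quantitative control at numerically accessible sizes.

## Appendix A: Derivation of the bounds for neighboring eigenvectors

### 1. The entropy bound

The density of $H$ is proportional to $\exp[-\beta\,\mathrm{Tr}(H-D)^2/4\sigma^2]$. Given $\Lambda$, the eigenvector matrix therefore has a density with respect to Haar measure proportional to $\exp[(\beta/2\sigma^2)\sum_k\lambda_kd_k]$, where $d_k=\langle\psi_k,D\psi_k\rangle$. The sum of the $d_k$ over $B$ depends only on the span. Thus
$$\frac{dP_B}{dQ_B}=\frac{e^V}Z,\qquad V=\frac\beta{2\sigma^2}\sum_{k\in B}(\lambda_k-\bar\lambda)d_k,$$
where $\bar\lambda$ is the mean eigenvalue in $B$.

By symmetry $\mathbb E_QV=0$, so $Z\ge1$ by Jensen's inequality. Hence $\mathcal R_B=\mathbb E_PV-\ln Z\le\mathbb E_PV$, and
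$$0\le\mathbb E[\mathcal R_B|\Lambda]\le\mathbb E[V|\Lambda]=\frac\beta{2\sigma^2}\sum_{k\in B}(\lambda_k-\bar\lambda)v_k. \tag{A1}$$
For $n=2$ the right side is $(\beta/4\sigma^2)(\lambda_{\alpha+1}-\lambda_\alpha)(v_{\alpha+1}-v_\alpha)$. This proves that $v_k$ is nondecreasing. Replacing $v_k$ by $v_k-v_\alpha$ in (A1) then gives (14).

### 2. Two levels

Take $B=\{\alpha,\alpha+1\}$. Put $r_i=p_\alpha(i)+p_{\alpha+1}(i)$ and $b_i=p_\alpha(i)/r_i$. The $r_i$ are fixed by the conditioning and sum to $2$. Under $Q_B$, each $b_i$ has the Beta$(\beta/2,\beta/2)$ law. Writing $\mathrm{dg}$ for the digamma function, we get
$$\mathbb E_QK_\alpha=\sum_ir_i\,\mathbb E_Q\Big[b_i\ln\frac{b_i}{1-b_i}\Big]=\mathrm{dg}\big(\tfrac\beta2+1\big)-\mathrm{dg}\big(\tfrac\beta2\big)=\frac2\beta. \tag{A2}$$

Diagonalizing the compression of $D$ to the span shows that $V=\kappa(2b-1)$. Here $\kappa\ge0$ is fixed by the conditioning, and $b$ has the same Beta law under $Q_B$. The function $\ln Z(\kappa)$ is even and has a positive second derivative, so
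$$\mathbb E_PV=\kappa(\ln Z)'\ge c\min(\kappa^2,\kappa). \tag{A3}$$
Restricting the integral for $Z$ to $1-b\le1/(1+\kappa)$ gives $e^V/Z\le C(1+\kappa)^{\beta/2}$. It follows that
$$P_B(1-b_i<y)\le\min\big\{1,C[(1+\kappa)y]^{\beta/2}\big\}\le C\sqrt{(1+\kappa)y}. \tag{A4}$$

For $0<\delta\le1$ define the regularized divergence
$$K_\alpha^\delta=\sum_ir_ib_i\ln\frac{b_i+\delta}{1-b_i+\delta}.$$
It satisfies $|K^\delta_\alpha|\le\ln(2/\delta)$. As a function of $(p_\alpha,p_{\alpha+1})$, it is $C/\delta$-Lipschitz in the $\ell^1$ norm. Moreover
$$|K_\alpha-K^\delta_\alpha|\le\sum_ir_i\Big[\delta+\ln\Big(1+\frac\delta{1-b_i}\Big)\Big].$$
Integrating (A4) against $\delta\,dy/[y(y+\delta)]$ yields
$$\mathbb E_P|K_\alpha-K_\alpha^\delta|\le C\sqrt{\delta(1+\kappa)}. \tag{A5}$$

For $\kappa\le1$ we have $e^V/Z=1+O(\kappa)$, so (A2) gives $|\mathbb E_PK_\alpha-2/\beta|\le C\kappa$. For $\kappa\ge1$, (A5) with $\delta=1$ bounds this difference by $C\sqrt\kappa$. By (A3), it is at most $C\sqrt{\mathbb E_PV}$ in both cases.

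The Jensen and Cauchy-Schwarz inequalities, together with (A1), give
$$\sum_{\alpha<N}\mathbb E\sqrt{\mathbb E_PV}\le\frac C\sigma\,\mathbb E\sqrt{(\lambda_N-\lambda_1)(v_N-v_1)}\le CN\Omega.$$
Here we used $v_N-v_1\le w$ and $\mathbb E\|W\|\le C\sqrt N$. This proves (15) and completes Theorem 3. Combined with (A3) and (A5), it also gives
$$\frac1N\sum_{\alpha<N}\mathbb E|K_\alpha-K^\delta_\alpha|\le C\sqrt\delta\,(1+\Omega). \tag{A6}$$

## Appendix B: A priori estimates

From now on $D$ is random and $N^{-C_0}\le\sigma\le1$. We write $X=\tilde O(Y)$ or $X\lesssim Y$ for $|X|\le C(\ln N)^CY$. An event is *overwhelming* if it fails with probability $O(N^{-k})$ for every $k$.

Remove site $i$ and let $\mu_k$ be the eigenvalues of the minor. In its eigenbasis, the couplings to site $i$ are $\sigma\xi_k$. The $\xi_k$ are independent standard Gaussians, independent of the minor and of $H_{ii}$. By the Schur complement formula,
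$$Y(\lambda_\alpha)=H_{ii},\qquad p_\alpha(i)=\frac1{Y'(\lambda_\alpha)},\qquad Y(E)=E+\sigma^2\sum_k\frac{|\xi_k|^2}{\mu_k-E}.$$
The function $Y$ increases from $-\infty$ to $\infty$ on each of its $N$ branches. Let $\tilde\rho\le\|\rho\|_\infty$ be the density of $H_{ii}$. Changing variables from $H_{ii}$ to $\lambda_\alpha$ gives
$$\mathbb E\sum_\alpha p_\alpha(i)\varphi(\lambda_\alpha)=\mathbb E\int\varphi(E)\,\tilde\rho(Y(E))\,dE, \tag{B1}$$
where $\varphi$ may depend on the $\mu_k$ and $\xi_k$.

Let $\mathcal N(I)$ count the eigenvalues in an interval $I$. By interlacing, the minor has at least $\mathcal N(I)-1$ eigenvalues in $I$. Summing (B1) over $i$, as in Ref. [13], gives the Wegner and Minami estimates
$$\mathbb E\,\mathcal N(I)\le\|\rho\|_\infty N|I|,\qquad\mathbb E\big[\mathcal N(I)(\mathcal N(I)-1)\big]\le(\|\rho\|_\infty N|I|)^2. \tag{B2}$$
They hold for all $N$, all $\sigma$ and all bounded $\rho$.

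Next we bound $M=\max_{\alpha,i}\ln[1/p_\alpha(i)]$. Let $\mu_k$ be the pole nearest to $\lambda_\alpha$, at distance $d$, and let $\Delta$ be the smallest gap between poles. Then
$$\frac{\sigma^2|\xi_k|^2}d\le2\|H\|+\frac{2\sigma^2\|\xi\|^2}\Delta,\qquad\frac1{p_\alpha(i)}\le1+\frac{\sigma^2\|\xi\|^2}{d^2}.$$
Each of $\|H\|$, $\|\xi\|$, $\max_k|\xi_k|^{-1}$ and $1/\Delta$ exceeds $y$ with probability at most $N^Cy^{-c}$. For $1/\Delta$ this follows from (B2). Therefore
$$\mathbb P(M>C\ln N+y)\le e^{-cy}. \tag{B3}$$
Since $0\le K_\alpha\le M$, an event of probability $P$ contributes $\tilde O(P+N^{-10})$ to $\mathbb EK_\alpha$.

Finally, each $\lambda_\alpha$ lies within $\sigma\|W\|$ of the corresponding ordered entry of $D$. The index window in (4) and the set $\{\alpha:\lambda_\alpha\in J\}$ thus differ by $O((1+g)\sqrt N)$ elements on average. With $K_N=K_N^\delta=0$, we obtain for $g\le N^{1/100}$
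$$(q_2-q_1)\mathcal K_A=\mathcal J+O(N^{-1/3}),\qquad\mathcal J=\frac1N\mathbb E\sum_{\lambda_\alpha\in J}K_\alpha. \tag{B4}$$

## Appendix C: Derivation of the scaling law for the ergodic transition

Divide $H$ by $\sqrt{1+t}$, rescale $D$, $\rho$, $\sigma$ and $\Gamma$ accordingly, and put $\tau=t/(1+t)$. Now $D_i$ has variance $1-\tau$, $\sigma^2=\tau/N$ and $\Gamma\asymp\tau$. The profile (5) becomes $f_i=\tau/(D_i^2+\Gamma^2)$. By assumption $N\tau\ge N^c$. We set
$$n=\lfloor(N\tau)^{1/10}\rfloor,\qquad\eta_0=\sqrt n/N,\qquad E_0=n^2/N.$$
Let $\alpha_*$ label the state closest to zero, and let $B=\{\alpha_*,\dots,\alpha_*+n-1\}$.

### 1. The occupation of the block

We need a local law of a standard type [7,14]. We include its proof so as to cover all three classes and the whole range of $\tau$.

Put $m_0(\omega)=\int\rho(x)(x-\omega)^{-1}dx$ and $\Psi(\omega)=\omega-\tau m_0(\omega)$. The function $m_0$ is uniformly bounded on $\mathrm{Im}\,\omega\ge c\tau$. For $\eta\ge0$ let $y\ge\Gamma$ solve $\Psi(iy)=i\eta$. Then $y\asymp\eta+\tau$, and
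$$\Psi'(iy)=\frac\eta y+2\tau\int\frac{y^2\rho(x)\,dx}{(x^2+y^2)^2}\ge c.$$
Indeed, the first term suffices for $\eta\ge1$, and the integral is at least $c/y$ for $\eta\le1$. In particular $y=\Gamma+O(\eta)$. Cauchy's estimate gives $|\Psi''|\le C/y$ near $iy$. For a small constant $c_1$ we thus have
$$|\omega-iy|\le c_1y\quad\Longrightarrow\quad|\omega-iy|\le C|\Psi(\omega)-i\eta|. \tag{C1}$$

Let $z=E+i\eta$ with $|E|\le E_0$ and $\eta_0\le\eta\le C_1$. Put $G=(H-z)^{-1}$, $m=\mathrm{Tr}\,G/N$ and $\omega=z+\tau m$. The Schur formula, interlacing and the Hanson-Wright inequality give
$$\frac1{G_{jj}}=D_j-\omega+e_j,\qquad|e_j|\lesssim\sqrt{\frac\tau N}+\frac\tau{N\eta}+\tau\sqrt{\frac{\mathrm{Im}\,m}{N\eta}}.$$
For bounded $\omega$ with $\mathrm{Im}\,\omega\ge c\tau$, Bernstein's inequality gives
$$\frac1N\sum_j\frac1{|D_j-\omega|}\lesssim1,\qquad\frac1N\sum_j\frac1{D_j-\omega}=m_0(\omega)+\tilde O\big((N\tau)^{-1/2}\big).$$
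By a net argument, these bounds hold simultaneously for all $z$ and $\omega$ on an overwhelming event.

Suppose that $|\omega-iy|\le c_1y$. Then $\tau\,\mathrm{Im}\,m\le2y$, so $|e_j|\lesssim yn^{-1/4}$. Averaging over $j$ gives $m=m_0(\omega)+\tilde O(n^{-1/4})$, and hence $\Psi(\omega)=i\eta+\tilde O(\tau n^{-1/4})$. By (C1), the supposition improves to $|\omega-iy|\lesssim\tau n^{-1/4}$. It holds trivially at $\eta=C_1$ for large $C_1$, so by continuity it holds down to $\eta_0$. Consequently
$$\mathrm{Im}\,G_{jj}=\frac\Gamma\tau f_j\big[1+\tilde O(n^{-1/4})\big],\qquad|E|\le E_0,\quad\eta_0\le\eta\le4E_0. \tag{C2}$$

Let $I\subset[-E_0,E_0]$ be an interval of length at least $cn/N$. Its indicator differs from its Poisson smoothing at scale $\eta_0$ by at most
$$C\eta_0\sum_{e\in\partial I}\sum_h\frac h{h^2+(x-e)^2},$$
where $h$ runs over dyadic scales in $[\eta_0,2|I|]$. Therefore (C2) gives
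$$\sum_{\lambda_k\in I}p_k(j)=\frac{\Gamma|I|}{\pi\tau}f_j\big[1+\tilde O(n^{-1/4})\big].$$
Sum over $j$ and use $N^{-1}\sum_jf_j=1+\tilde O((N\tau)^{-1/2})$. This shows that $\mathcal N(I)\asymp N|I|$. The eigenvalues of the block $B$ thus lie in $[-Cn/N,Cn/N]$ and span an interval of length at least $cn/N$. On an overwhelming event we conclude that
$$r_j:=\sum_{k\in B}p_k(j)=\frac nNf_j\big[1+\tilde O(n^{-1/4})\big]\quad\text{for all }j. \tag{C3}$$

### 2. Rotation of the block

The mean $\zeta=\mathrm{Tr}\,D/N$ is Gaussian with variance $(1-\tau)/N$. It is independent of $D^0=D-\zeta$ and of $W$. Conditionally on $D^0$, apply Theorem 3 to $H^0=H-\zeta$, which has the same eigenvectors as $H$ and eigenvalues $\Lambda^0$.

Let $\mathcal G$ be the overwhelming event that $|\zeta|\le N^{-1/2}\ln N$ and that the eigenvalues of the block lie in $[-Cn/N,Cn/N]$. Both $\mathcal G$ and $\alpha_*$ are determined by $(\Lambda^0,\zeta)$, so conditioning on them does not change $P_B$.

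Given $(D^0,\Lambda^0)$, the event $\mathcal G\cap\{\alpha_*=\alpha\}$ has probability at most $Cn/\sqrt{N(1-\tau)}$, because it requires $|\lambda^0_\alpha+\zeta|\le Cn/N$. It is empty unless $|\lambda_k^0|\le2N^{-1/2}\ln N$ throughout the block.

Let $\Delta v$ be the oscillation of $v_k$ over all indices obeying this last bound. On the one hand, $\mathbb E\Delta v\le2\mathbb E\|D^0\|\lesssim\sqrt{1-\tau}$. On the other hand, $|d_k-\lambda^0_k|\le\sigma\|W\|$ gives $\mathbb E\Delta v\lesssim\sqrt\tau$. Thus $\mathbb E\Delta v\lesssim\sqrt{\tau(1-\tau)}$.

The differences $v_{\alpha+n-1}-v_\alpha$ over the admissible $\alpha$ sum to at most $n\Delta v$. Hence (14) yields
$$\mathbb E[\mathcal R_B;\mathcal G]\lesssim\frac{nN}\tau\cdot\frac nN\cdot\frac n{\sqrt{N(1-\tau)}}\cdot n\sqrt{\tau(1-\tau)}=\frac{n^4}{\sqrt{N\tau}}\le\frac1n.$$
By Pinsker's inequality, $\psi_{\alpha_*}$ can be coupled to a uniform unit vector in the span of the block, with failure probability $\tilde O(n^{-1/2})$.

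### 3. Evaluation of the divergence

The two realizations in (3) are independent and the sites are exchangeable. Therefore
$$\mathcal K_E=\mathbb E\sum_j\big(p(j)-1/N\big)\ln\big(Np(j)\big).$$
For a uniform vector in the span, $p(j)=r_jb_j$ with $b_j\sim\mathrm{Beta}(\beta/2,(n-1)\beta/2)$. By (B3) and the exponential tails of $\ln b_j$, using this vector in place of $\psi_{\alpha_*}$ changes $\mathcal K_E$ by $\tilde O(n^{-1/2})$. Averaging over it gives
$$\sum_j\Big(\frac{r_j}n-\frac1N\Big)\ln\frac{Nr_j}n+n\,\mathbb E[b_1\ln b_1]-\mathbb E\ln b_1.$$
The last two terms equal
$$\mathrm{dg}\big(\tfrac\beta2+1\big)-\mathrm{dg}\big(\tfrac{n\beta}2+1\big)-\mathrm{dg}\big(\tfrac\beta2\big)+\mathrm{dg}\big(\tfrac{n\beta}2\big)=\frac2\beta-\frac2{n\beta}.$$
By (C3), the sum equals $N^{-1}\sum_j(f_j-1)\ln f_j+\tilde O(n^{-1/4})$. The main term has mean $\Phi(t)$. This proves Theorem 1.

## Appendix D: Derivation of the scaling law for the Anderson transition

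### 1. Weak coupling

We show that for $g\le1$
$$\mathcal J=\int_J\rho(E)F_\beta^0\big(\rho(E)g\big)\,dE+\tilde O(g^2+N^{-1/2}). \tag{D1}$$

Multiply all energies by $N$ and write $u=NE$. Then $Y(u)=u+\sum_kh_k^2/(\mu_k-u)$ with $h_k=g|\xi_k|$. Let $u^+$ be the solution of $Y(u^+)=Y(u)$ on the next branch to the right. By (B1) and exchangeability,
$$\mathcal J=\mathbb E\int_J\tilde\rho\big(Y(u)/N\big)\ln\frac{Y'(u^+)}{Y'(u)}\,dE, \tag{D2}$$
with the integrand set to zero on the last branch. Call the nearest poles to the left and right of $u$ $\mu_0$ and $\mu_1$, and their distances from $u$ $s_0$ and $s_1$.

*The laws of $s_0$ and $s_1$.* Write the minor minus $u$ as $X+gW'$, with $X$ diagonal and $W'$ off-diagonal. Put $T=g|X|^{-1/2}W'|X|^{-1/2}$. If $\|T\|<1$, Sylvester's law of inertia shows that $X+gW'$ and $X$ have equally many negative eigenvalues.

Outside an event of probability $O(1/N)$, all $|X_{jj}|$ are at least $1/N$. With this restriction, $\mathbb E\,\mathrm{Tr}\,T^2\lesssim g^2$. At any fixed energy, the counting functions of the poles and of the diagonal entries therefore agree except with probability $\tilde O(g^2+1/N)$. Apply this at $u$ and $u\pm s$ for $s\le\ln^2N$, and use monotonicity for larger $s$. We obtain
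$$\sup_{s\ge0}\big|\mathbb P(s_j>s)-e^{-\rho(E)s}\big|\lesssim g^2+1/N,\qquad j=0,1. \tag{D3}$$

*Exceptional events.* Regard $E$ as uniformly distributed on $J$. By (B2) and (D3), the following hold outside an event of probability $\tilde O(g^2+1/N)$:

- $\bar h=\max_kh_k\lesssim g$ and $\max_k|\mu_k|\lesssim N$;
- all gaps between poles exceed $N^{-3}$;
- $1/N\le s_0,s_1\le\ln^2N$.

Restrict expectations to this event. A dyadic decomposition and (B2) give $\mathbb E\sum_{k\ne l}|\mu_k-\mu_l|^{-1}\lesssim N$. The average over $E$ of each $|\mu_k-u|^{-1}$ is $\tilde O(1/N)$. Hence both $|Y(u)-u|$ and
$$\varepsilon=\bar h^2\sum_{k\ne l}\frac1{|\mu_k-u|\,|\mu_k-\mu_l|}$$
have mean $\tilde O(g^2)$.

We may therefore also assume $\varepsilon\le1/100$ and $|Y(u)-u|\le\sqrt N$. The latter gives $\tilde\rho(Y(u)/N)=\rho(E)+O(N^{-1/2})$. By (B3), the discarded events contribute $\tilde O(g^2+N^{-1/2})$ to (D2).

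*The integrand.* The triangle inequality implies
$$\bar h^2\sum_{k<l}\frac1{|\mu_k-u|\,|\mu_l-u|}\le\varepsilon.$$
With $z_k=h_k^2/(\mu_k-u)^2$, we thus have $\sqrt{z_0z_1}\le\varepsilon$ and $\sum_{k\ne0,1}z_k\le\varepsilon$. It follows that
$$Y'(u)=(1+z_0)(1+z_1)\big(1+O(\varepsilon)\big).$$

Let $Y_1$ be the sum of the pole terms of $Y$ with $k\ne1$, and put $y_0=h_1^2/s_1$. The equation for $u^+=\mu_1+y$ reads
$$y-h_1^2/y=y_0-h_1^2/y_0+Y_1(u)-Y_1(\mu_1+y).$$
Since $y_0\sum_{k\ne1}|\mu_k-\mu_1|^{-1}\le\varepsilon$, no other pole is within $4y_0$ of $\mu_1$. For $0<y\le2y_0$ we then have
$$|Y_1(u)|+|Y_1(\mu_1+y)|\le3\varepsilon s_1,\qquad Y_1'(\mu_1+y)\le4\varepsilon^2/z_1.$$
On this range the slope of $y-h_1^2/y$ is at least $s_1/(4y_0)$. Hence $y=y_0(1+O(\varepsilon))$ and $Y'(u^+)=(1+1/z_1)(1+O(\varepsilon))$. Altogether,
$$\ln\frac{Y'(u^+)}{Y'(u)}=\ln\frac{s_1^2}{h_1^2}-\ln\Big(1+\frac{h_0^2}{s_0^2}\Big)+O(\varepsilon). \tag{D4}$$

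*The average.* Truncate $s_0$ and $s_1$ to $[1/N,\ln^2N]$ in the two main terms of (D4). Restoring the discarded events then costs $\tilde O(g^2+N^{-1/2})$. The $\xi_k$ are independent of the poles, and each main term has total variation $\tilde O(1)$ as a function of its $s_j$. By (D3) we may replace $s_j$ by an exponential variable of rate $\rho=\rho(E)$. Finally,
$$\int_0^\infty\rho e^{-\rho s}\ln s^2\,ds=-2\gamma_{EM}-2\ln\rho,$$
$$\int_0^\infty\rho e^{-\rho s}\ln\Big(1+\frac{h^2}{s^2}\Big)ds=\pi\rho h+O\big(h^2(1+|\ln h|)\big).$$
This proves (D1).

### 2. The critical window

Let $\ell$ be large, $L=\ell^{30}$ and $\delta=1/\ell$. For a self-adjoint matrix $A$, let $\Sigma(A)$ be the sum of $K_\alpha^\delta$ over consecutive pairs of its eigenvalues in $[-\ell,\ell]$. Define
$$F^{(\ell)}(g)=\frac1{2\ell}\mathbb E\,\Sigma(X_{\rm P}+gW),$$
where $X_{\rm P}$ is diagonal and its entries form a unit Poisson process on $[-L,L]$. We show that
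$$\mathcal J=\int_J\rho(E)F^{(\ell)}\big(\rho(E)g\big)\,dE+O(\ell^{-1/4}) \tag{D5}$$
whenever $\ell^{100}\le N\le\ell^{200}$ and $\ell^{-1/8}\le g\le\ell^{1/8}$.

Fix $E\in J$. Put $x_j=N\rho(E)(D_j-E)$ and $\hat g=\rho(E)g$. Call a site *inner* if $|x_j|\le L$ and *outer* otherwise. In this decomposition,
$$H_E=N\rho(E)(H-E)=\begin{pmatrix}A&\Xi^\dagger\\ \Xi&A'\end{pmatrix}.$$
Condition on the set of inner sites. With overwhelming probability it has at most $4L$ elements. The blocks $A$, $A'$ and $\Xi$ are then independent, and (B2) holds for $A$ with $\|\rho\|_\infty N$ replaced by a constant. For $\beta=4$, resolvents are taken in the complex representation.

*The outer block.* Let $X$ be the diagonal matrix of the outer $x_j$. Counting points in dyadic shells gives $\mathrm{Tr}|X|^{-1}\lesssim1$ and $\mathrm{Tr}\,X^{-2}\lesssim1/L$ with overwhelming probability. For $T=\hat g|X|^{-1/2}W_{\rm out}|X|^{-1/2}$, Wick's rule gives
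$$\mathbb E_W\mathrm{Tr}\,T^4\le C\hat g^4\big(\mathrm{Tr}|X|^{-1}\big)^2\,\mathrm{Tr}\,X^{-2}\lesssim\hat g^4/L.$$
Thus $\|T\|\le1/4$ outside an event of probability $O(\ell^{-2})$. In that case
$$G=(A'-i)^{-1}=|X|^{-1/2}\big(\mathrm{sgn}\,X+T-i|X|^{-1}\big)^{-1}|X|^{-1/2}$$
has a middle factor of norm at most $2$. Hence $\|G\|\le2/L$, $|\mathrm{Tr}\,G|\lesssim1$ and $\mathrm{Im}\,\mathrm{Tr}\,G=\|G\|_{\rm HS}^2\lesssim1/L$.

*Comparison of resolvents.* Put $\theta=\hat g^2\mathrm{Re}\,\mathrm{Tr}\,G$, so that $|\theta|\lesssim\ell^{1/4}$. Define
$$R_0=(A-\theta-i)^{-1},\qquad S=|R_0|^{1/2},\qquad\Theta=\Xi^\dagger G\,\Xi-\theta.$$
Since $\theta$ is independent of $A$, (B2) gives $\mathbb E\,\mathrm{Tr}\,S^2\lesssim1$. In the eigenbases of $A$ and $A'$, the entries of $\Xi$ are still independent Gaussians. Each entry of $\Theta$ therefore has mean square $\tilde O(\hat g^4/L)$, and
$$\mathbb E\|S\Theta S\|_{\rm HS}+\mathbb E\|G\,\Xi S\|_{\rm HS}\lesssim(\hat g^2+\hat g)L^{-1/2}\lesssim\ell^{-14}.$$
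Both norms are thus at most $\ell^{-11}$ outside an event of probability $O(\ell^{-2})$.

The inner block of $(H_E-i)^{-1}$ is $R=S(U-S\Theta S)^{-1}S$, where $U=SR_0^{-1}S$ is unitary. The other blocks are $-G\Xi R$, $-R\Xi^\dagger G$ and $G+G\Xi R\Xi^\dagger G$. Since $\|S\|\le1$ and $G$ is normal,
$$\big\|(H_E-i)^{-1}-R_0\oplus0\big\|\le C\ell^{-11}. \tag{D6}$$

*Comparison of eigenvectors.* By (B2), outside an event of probability $O(\ell^{-2})$, all gaps of $H_E$ and of $A-\theta$ in $[-3\ell,3\ell]$ exceed $\ell^{-3}$. Under $u\mapsto1/(u-i)$, each eigenvalue in $[-2\ell,2\ell]$ is then at distance at least $c\ell^{-5}$ from the rest of its spectrum.

Applying (D6) to Riesz projections matches the eigenvalues of the two matrices in order. Matched eigenvalues differ by $O(\ell^{-9})$ and their eigenprojections by $O(\ell^{-6})$. The occupations therefore differ by $O(\ell^{-6})$ in $\ell^1$ norm, and matched values of $K^\delta$ by $O(\ell^{-5})$.

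A term can occur in only one of $\Sigma(H_E)$ and $\Sigma(A)$ only if it involves an eigenvalue within $|\theta|+1$ of $\pm\ell$. By (B2), there are $\tilde O(\ell^{1/4})$ such terms on average. The exceptional events contribute $\tilde O(1)$ by the Cauchy-Schwarz inequality, because the number of terms has second moment $O(\ell^2)$.

The inner $x_j$ are within total variation distance $O(L^2/N)$ of the Poisson process. Replacing them by it changes $\mathbb E\,\Sigma(A)$ by $\tilde O(L^3/N)$. We conclude that
$$\frac1{2\ell}\mathbb E\,\Sigma(H_E)=F^{(\ell)}(\hat g)+\tilde O(\ell^{-3/4}). \tag{D7}$$

*Integration over the energy.* Integrate (D7) against $\rho(E)\,dE$ on $J$. Up to one term, $\Sigma(H_E)$ is the sum of $K_\alpha^\delta$ over $|\lambda_\alpha-E|\le\ell/(N\rho(E))$. Each $\lambda_\alpha\in J$ thus receives the weight $N^{-1}(1+O(\ell/N))$, and each $\lambda_\alpha\notin J$ receives none. The only exceptions lie within $O(\ell/N)$ of $\partial J$, and there are $O(\ell)$ of them on average.

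By (A6), replacing $K^\delta_\alpha$ by $K_\alpha$ costs $\tilde O(\sqrt\delta\,(1+1/g))=\tilde O(\ell^{-3/8})$. This proves (D5).

### 3. The scaling function

Let $k_N(g)$ be $\mathcal K_A$ for the uniform density on $[0,1]$ and some fixed window. By (B4) and (D5), $k_N(g)=F^{(\ell)}(g)+O(\ell^{-1/4})$ in the range of (D5). Taking $\ell=N^{1/100}$ gives
$$|k_N(g)-k_{N'}(g)|\le CN^{-1/400}\quad\text{for }N\le N'\le N^2,\quad N^{-1/800}\le g\le N^{1/800}.$$
Iteration along $N,N^2,N^4,\dots$ shows that $F_\beta(g)=\lim_Nk_N(g)$ exists. On the same range of $g$,
$$|k_N(g)-F_\beta(g)|+|F^{(\ell)}(g)-F_\beta(g)|\le CN^{-1/400}. \tag{D8}$$

Letting $N\to\infty$ in (15), with $w\le1$, proves (9). Choosing $N=\lceil g^{-800}\rceil$ in (B4), (D1) and (D8) proves (10).

For two couplings $g$ and $g'$, the laws of $H/\sigma$ in the uniform model are within total variation distance $N|\ln(g/g')|$. By (B3) and (D8),
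$$|F_\beta(g)-F_\beta(g')|\lesssim N^{-1/400}+N|\ln(g/g')|.$$
Optimizing over $N$ gives local Hölder continuity.

It remains to prove (8) for general $\rho$. There are three ranges of $g$:

- For $N^{-1/1000}\le g\le N^{1/1000}$, it follows from (B4), (D5) and (D8).
- For larger $g$, both sides equal $2/\beta+\tilde O(1/g+N^{-1/2})$, by (15) and (9).
- For smaller $g$, both sides equal the window average of $F^0_\beta$ up to $\tilde O(g^2+N^{-1/3})$, by (B4), (D1) and (10).

This completes the proof of Theorem 2.
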